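\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym,url}

\newcommand{\adj}{\operatorname{adj}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\qbar}{\overline{q}}
\newcommand{\la}{\lambda}
\newcommand{\OK}{{\mathcal{O}_K}}
\newcommand{\OL}{{\mathcal{O}_L}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Z}{{\mathbb Z}}

\newenvironment{Proof}{\par\noindent{\sc Proof:}}%
                      {\hspace*{\fill}\nobreak$\Box$\par\medskip}
\newenvironment{ProofOf}[1]{\par\noindent{\sc Proof of #1:}}%
                      {\hspace*{\fill}\nobreak$\Box$\par\medskip}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
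\newtheorem{Lemma}[Proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[The minimisation theorem for 5-coverings]%
{A short proof of the minimisation theorem for 5-coverings of
elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fisher proved that a genus one curve of degree~$5$ with a point over an
unramified extension has an integral Pfaffian model whose discriminant
has the same valuation as the minimal discriminant of its Jacobian.
We give a short proof, valid in all characteristics, in which the model
is constructed directly over the ground field. No minimisation
algorithm or computer calculation is needed.
\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be an elliptic curve over a number field. The elements of its
$5$-Selmer group are represented by genus one curves $C \subset \PP^4$,
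and the equations of each such curve are encoded in a $5 \times 5$
alternating matrix of linear forms. To compute with these elements, or
to count them as in \cite{BS}, one wants the matrix to be integral and
its discriminant to be that of $E$. The corresponding problem over a
discrete valuation field $K$ was solved by Fisher
\cite[Theorem~2.1]{F2}. His {\em weak} minimisation theorem provides such
a matrix when $C$ has a $K$-point. His {\em strong} minimisation theorem
asks only for a point over an unramified extension.

Curves of degrees $2$, $3$ and $4$ had been treated by Cremona, Fisher
and Stoll \cite{CFS}. In \cite{F2} the weak theorem is deduced quickly
from the case of degree $4$ by unprojection, a method that
Radi\v{c}evi\'c \cite{R} has extended to everywhere locally soluble
curves over $\Q$ of any degree. The strong theorem takes much longer.
It is obtained in \cite{F2} by constructing a minimisation algorithm
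that commutes with unramified extensions, and the proof that the
algorithm works involves a case analysis of singular models and a
computer classification of weights. Sadek \cite{Sa} in degrees at most
$4$, and Fisher and Sadek \cite{FS} in degree $5$, relate minimal
equations to the minimal regular model, but \cite{FS} quotes the
minimisation theorem from \cite{F2}. We know of no other proof of the
strong theorem in degree $5$.

In this paper we prove both theorems at once. A point over an
unramified extension identifies $C$ with its Jacobian, and so turns
linear forms on $\PP^4$ into functions on a minimal Weierstrass
equation. As co-ordinates we take a basis for the {\em $K$-rational}
linear forms that become integral functions. The generic point of the
reduced Weierstrass cubic then maps to a point $z$ lying on no
hyperplane defined over the residue field of $K$. This property gives an
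integral matrix whose Pfaffians remain independent after reduction. If
its discriminant were too large then $z$ would be a singular point, and
so the singular locus would span $\PP^4$. A count of edges in a graph
with five vertices shows that the reduction would then be a pentagon,
in which case the discriminant is not too large after all.

Apart from textbook material we use only the basic properties of the
invariants over an algebraically closed field, stated as
Theorem~\ref{thm:inv}. No result of \cite{CFS} or \cite{F2} is assumed,
although Propositions~\ref{prop:sat} and~\ref{prop:sing} both have their
origins in \cite{F2}, as we explain where they are proved.

\section{Genus one models}
\label{sec:models}

Our notation follows \cite{F2}. For a ring $S$, let $X_5(S)$ be the set
of $5 \times 5$ alternating matrices whose entries are linear forms in
$S[x_1, \ldots, x_5]$. Its elements are called {\em genus one models}.
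We regard $x = (x_1, \ldots, x_5)$ as a row vector. For $g = [A,B]$ with
$A, B \in \GL_5(S)$ we put
\[ (g \Phi)(x) = A \, \Phi(xB) \, A^T \qquad \text{and} \qquad
   \det g = (\det A)^2 \det B, \]
and call $\Phi$ and $g\Phi$ {\em $S$-equivalent}. Deleting row and column
$r$ of $\Phi$, taking the Pfaffian and multiplying by $(-1)^{r-1}$ gives
a quadric $p_r$. The row vector $\Pf(\Phi) = (p_1, \ldots, p_5)$ satisfies
\[ \Pf(\Phi) \Phi = 0 \qquad \text{and} \qquad
   \Pf(A \Phi A^T) = \Pf(\Phi) \adj A. \]
In particular, for a row vector of quadrics $q$,
\begin{equation}
\label{eqn:basis}
\Pf(\Phi) = q A \quad \implies \quad \Pf(A \Phi A^T) = (\det A) \, q.
\end{equation}

Over a field, the $p_r$ define a subscheme $\CC_\Phi \subset \PP^4$, and
$\Phi$ is called {\em non-singular} when this is a smooth curve of genus
one. Let $J_\Phi$ be the matrix with $\partial p_r / \partial x_i$ in row
$i$ and column $r$. For any model $\Phi$, the {\em singular locus}
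$\Sing \CC_\Phi$ consists of the geometric points of $\CC_\Phi$ at which
$J_\Phi$ has rank at most $2$.

To a Weierstrass equation
\begin{equation}
\label{eqn:weier}
E : \quad Y^2 + a_1 XY + a_3 Y = X^3 + a_2 X^2 + a_4 X + a_6,
\end{equation}
with its usual invariants $c_4(E)$ and $\Delta(E)$, is attached the model
\begin{equation}
\label{eqn:W}
W = \begin{pmatrix}
 0 & w & x_5 & x_4 & x_3 \\
   & 0 & x_4 & x_3 & x_2 \\
   &   & 0 & -x_2 & 0 \\
   & - &   & 0 & x_1 \\
   &   &   &   & 0
\end{pmatrix}
\end{equation}
where $w = a_1 x_5 - a_2 x_4 + a_3 x_3 - a_4 x_2 - a_6 x_1$. Its
Pfaffians are
\begin{gather*}
p_1 = x_1 x_4 - x_2^2, \qquad p_2 = x_2 x_3 - x_1 x_5, \qquad
p_3 = x_3^2 - x_2 x_4 + w x_1, \\
p_4 = x_2 x_5 - x_3 x_4, \qquad p_5 = x_4^2 - x_3 x_5 - w x_2.
\end{gather*}
When $E$ is smooth, $f_0 = (1, X, Y, X^2, XY)$ defines an isomorphism
$E \to \CC_W$.

We quote the following from \cite[Sections 4 and 6]{F1}; see in
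particular Theorem~4.4 and Propositions~4.6 and~4.7 there. Part (ii) is
the normalisation of the invariants.

\begin{Theorem}
\label{thm:inv}
There are polynomials $c_4$ and $\Delta$ over $\Z$ in the coefficients of
a genus one model with the following properties, over every
algebraically closed field.
\begin{enumerate}
\item $c_4(g \Phi) = (\det g)^4 c_4(\Phi)$ and
  $\Delta(g \Phi) = (\det g)^{12} \Delta(\Phi)$.
\item $c_4(W) = c_4(E)$ and $\Delta(W) = \Delta(E)$ for all values of
  the $a_i$.
\item If $\Phi$ is non-singular and $\CC_\Phi$ is isomorphic as a curve
  to $E$, then $\Phi = gW$ for some $g$.
\end{enumerate}
\end{Theorem}

By (iii), a non-singular model has linearly independent Pfaffians and
defines a curve lying in no hyperplane.

Now let~(\ref{eqn:weier}) be an elliptic curve over a field $L$, and let
$\omega = dX/(2Y + a_1 X + a_3)$. The derivation $D : h \mapsto dh/\omega$
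of $L(E)$ is given by
\begin{equation}
\label{eqn:D}
DX = 2Y + a_1 X + a_3, \qquad DY = 3X^2 + 2 a_2 X + a_4 - a_1 Y.
\end{equation}
The next lemma is a form of the description of the invariant
differential in \cite[Section 5.4]{F1} and \cite[Section 2]{FS}. We
include a proof that covers all characteristics.

\begin{Lemma}
\label{lem:minors}
Let $\Phi \in X_5(L)$ be non-singular, and let $f \in L(E)^5$ define an
isomorphism $E \to \CC_\Phi$. Then there exists $u \in L^\times$ such that
\[ c_4(\Phi) = u^4 c_4(E), \qquad \Delta(\Phi) = u^{12} \Delta(E), \]
and the minor of $J_\Phi(f)$ omitting rows $i,j$ and columns $r,s$ is
\[ \pm \, u \, (f_i \, Df_j - f_j \, Df_i) \, \Phi_{rs}(f). \]
\end{Lemma}

\begin{Proof}
For a $5 \times 5$ matrix $M$, let $M^*$ be the $10 \times 10$ matrix
whose entry in position $(ij, rs)$ is $(-1)^{i+j+r+s}$ times the minor
omitting rows $i<j$ and columns $r<s$. Then $(MN)^* = M^* N^*$, and
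$M^* = (\det M) \wedge^2 M^{-T}$ if $M$ is invertible. If $a,b$ are
independent vectors in the left kernel of $M$, and $c,d$ are independent
vectors in the right kernel, then $M^*$ is a scalar multiple of
$(a \wedge b) \otimes (c \wedge d)$. Indeed the two rules just given
reduce this to the case where the first two rows and columns of $M$
are zero.

We apply this to $J = J_\Phi(f)$. Since $p_r(f) = 0$, Euler's identity
gives $fJ = 0$ and the chain rule gives $(Df)J = 0$. The vectors $f$ and
$Df$ are independent, because the ratios $f_j/f_i$ generate $L(E)$ and
$D \not= 0$. Differentiating $\Pf(\Phi)\Phi = 0$ gives $J \, \Phi(f) = 0$.
The alternating matrix $\Phi(f)$ has rank $2$, so it is $c \wedge d$ for
some basis $c,d$ of its column space. Therefore
\begin{equation}
\label{eqn:u}
J^* = u \, (f \wedge Df) \otimes \Phi(f)
\end{equation}
for a unique $u = u(\Phi,f) \in L(E)$. Multiplying $f$ by a non-zero
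function does not change $u$. It remains to compute $u$, and we do this
over $\Lbar$.

For $(W, f_0)$ the entry of~(\ref{eqn:u}) in position $(12,45)$ reads
\[ \begin{vmatrix} 0 & X & 2Y + a_3 \\ 1 & 0 & -X - a_2 \\
   0 & -1 & a_1 \end{vmatrix} = u \, DX, \]
so $u(W,f_0) = -1$. Write $\Phi = gW$ with $g = [A,B]$. On passing from
$(W,f_0)$ to $(\Phi, f_0 B^{-1})$, the matrix $J$ becomes
$(\det A) B J A^{-1}$. So $J^*$ is transformed by
$(\det g) \wedge^2 B^{-T} \otimes \wedge^2 A$, whereas
$(f \wedge Df) \otimes \Phi(f)$ is transformed by
$\wedge^2 B^{-T} \otimes \wedge^2 A$. Hence
$u(\Phi, f_0 B^{-1}) = -\det g$.

Finally, the isomorphisms defined by $f$ and $f_0 B^{-1}$ differ by an
automorphism of the curve $E$. This is composed of a translation and a
Weierstrass substitution preserving~(\ref{eqn:weier}). It therefore
multiplies $\omega$ by a constant $\zeta$ with
$\zeta^4 c_4(E) = c_4(E)$ and $\zeta^{12} = 1$; see
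\cite[Sections III.1, III.3 and III.5]{Si}. So
$u(\Phi,f) = -\zeta^{-1} \det g$. This is a non-zero constant in $L(E)$,
and the formulae for $c_4(\Phi)$ and $\Delta(\Phi)$ follow from
Theorem~\ref{thm:inv}.
\end{Proof}

\section{Minimisation theorems}
\label{sec:min}

From now on $K$ is a field with a normalised discrete valuation $v$,
valuation ring $\OK$, uniformiser $\pi$ and perfect residue field $k$.
It need not be complete. Models in $X_5(\OK)$ are called {\em integral},
and we write $\phi \in X_5(k)$ for the reduction of an integral model
$\Phi$. We call $\Phi$ {\em saturated} when the five Pfaffians of $\phi$
are linearly independent. If $\Phi$ is non-singular, and $E$ is a minimal
Weierstrass equation for the Jacobian of $\CC_\Phi$, then the {\em level}
of $\Phi$ is
\[ \tfrac{1}{12} \big( v(\Delta(\Phi)) - v(\Delta(E)) \big). \]

\begin{Theorem}[Fisher]
\label{minthm}
Let $\Phi \in X_5(K)$ be a non-singular model such that $\CC_\Phi$ has a
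point over an unramified extension $L$ of $K$. Then some integral model
of level $0$ is $K$-equivalent to $\Phi$.
\end{Theorem}

This is the strong minimisation theorem, and the weak one is the case
$L = K$. All we use about $L$ is that it carries a discrete valuation
extending $v$, for which $\pi$ is still a uniformiser. We deduce the
theorem from two elementary propositions, proved in
Sections~\ref{sec:sat} and~\ref{sec:sing}.

\begin{Proposition}
\label{prop:sat}
Let $\Phi \in X_5(K)$ have linearly independent Pfaffians, and let
$q_1, \ldots, q_5$ be an $\OK$-basis for the intersection of their
$K$-span with $\OK[x_1, \ldots, x_5]$. Suppose that every non-zero quadric
in the $k$-span of the reductions $\qbar_1, \ldots, \qbar_5$ is
irreducible over $k$. Then $\mu A \Phi A^T$ is integral and saturated for
some $A \in \GL_5(K)$ and $\mu \in K^\times$.
\end{Proposition}

\begin{Proposition}
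\label{prop:sing}
Let $\phi \in X_5(\kbar)$ have linearly independent Pfaffians. If
$\Sing \CC_\phi$ spans $\PP^4$ then $c_4(\phi) \not= 0$.
\end{Proposition}

\begin{ProofOf}{Theorem~\ref{minthm}}
Let~(\ref{eqn:weier}) be a minimal Weierstrass equation over $\OK$ for the
Jacobian of $\CC_\Phi$, and let $R = \OL[X,Y] \subset L(E)$ be its
co-ordinate ring over $\OL$. This is a free $\OL$-module with basis
$X^n$, $X^n Y$ for $n \ge 0$. The quotient $R/\pi R$ is an integral domain,
since a Weierstrass cubic is irreducible whether or not it is smooth.
By~(\ref{eqn:D}) we have $DR \subset R$.

\smallskip
\noindent {\em Step 1: The co-ordinates.}
Since $\CC_\Phi(L) \not= \emptyset$ there is an isomorphism
$E \to \CC_\Phi$ over $L$. After clearing denominators it is given by
$f_1, \ldots, f_5 \in R$, and these are linearly independent over $L$. Put
\[ N = R \cap (K f_1 + \ldots + K f_5). \]
The matrix expressing the $f_i$ in terms of our basis for $R$ has a
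non-zero $5 \times 5$ minor, say of valuation $e$. By Cramer's rule
$N \subset \pi^{-e} \sum \OK f_i$, and so $N$ is a free $\OK$-module of
rank $5$. After a change of co-ordinates on $\PP^4$, defined over $K$, we
may suppose that $f_1, \ldots, f_5$ is a basis for $N$.

Let $z = (z_1, \ldots, z_5)$ be the image of $f$ in $(R/\pi R)^5$. Since
$N \cap \pi R = \pi N$,
\begin{equation}
\label{eqn:z}
\text{no non-zero linear form over $k$ vanishes at $z$.}
\end{equation}

\smallskip
\noindent {\em Step 2: The matrix.}
Let $q_1, \ldots, q_5$ be as in Proposition~\ref{prop:sat}. They vanish at
$f$, so every quadric in the span of their reductions vanishes at $z$.
By~(\ref{eqn:z}), and because $R/\pi R$ is a domain, no such quadric is a
product of two non-zero linear forms over $k$. So we may replace $\Phi$
by an integral saturated model $\mu A \Phi A^T$. This changes neither
$\CC_\Phi$ nor $f$.

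\smallskip
\noindent {\em Step 3: The level.}
Let $u \in L^\times$ be given by Lemma~\ref{lem:minors}, so that the level
of $\Phi$ is the integer $v(u)$. Suppose that $v(u) > 0$. Then
$c_4(\phi) = 0$. Moreover $f_i$, $Df_i$ and $\Phi_{rs}(f)$ all belong to
$R$, so the lemma shows that the $3 \times 3$ minors of $J_\Phi(f)$ belong
to $\pi R$. Thus $z$ is a zero of the ideal
$I \subset k[x_1, \ldots, x_5]$ generated by the Pfaffians of $\phi$ and
the $3 \times 3$ minors of $J_\phi$.

By Proposition~\ref{prop:sing} the linear span of $\Sing \CC_\phi$ is a
proper subspace of $\PP^4$. It is Galois stable, and $k$ is perfect, so it
lies in a hyperplane $\{\alpha = 0\}$ defined over $k$. By the
Nullstellensatz some power of $\alpha$ belongs to $I$. Hence
$\alpha(z) = 0$, contradicting~(\ref{eqn:z}).

Therefore $v(u) \le 0$. Substituting $\pi^{-v(u)} x_1$ for $x_1$ now gives
an integral model of level $0$.
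\end{ProofOf}

\begin{Remark}
The last substitution is included only to keep the proof independent of
\cite{F2}, where it is shown that an integral model never has negative
level. So Steps 1 and 2, which are linear algebra over $\OK$, already
produce a model of level $0$. They do however start from a point on
the curve. They are not a substitute for the algorithm in \cite{F2},
which needs no point and also applies to insoluble models.
\end{Remark}

\section{Saturated models}
\label{sec:sat}

The choice of $A$ and $\mu$ below, and the two shapes of a model with
vanishing Pfaffians, are taken from the proof of \cite[Theorem 3.2]{F2}.
There the second shape needs further analysis. Our irreducibility
hypothesis excludes both shapes together.

\medskip

\begin{ProofOf}{Proposition~\ref{prop:sat}}
Let $q = (q_1, \ldots, q_5)$. By construction $\qbar_1, \ldots, \qbar_5$
are linearly independent. Write $\Pf(\Phi) = qA$, and replace $\Phi$ by
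$\mu A \Phi A^T$, with $\mu$ chosen so that this model is integral and its
reduction $\phi$ is non-zero. By~(\ref{eqn:basis}) we now have
$\Pf(\Phi) = \la q$ for some non-zero $\la \in \OK$. Hence $q \Phi = 0$ and
$\qbar \phi = 0$. We must show that $\la$ is a unit.

If it is not, then $\Pf(\phi) = 0$. Writing $\phi = \sum x_i M_i$, we see
that all the $M_i$ and $M_i + M_j$ have rank at most $2$. The column
spaces of the non-zero $M_i$ are therefore lines in $\PP^4$, any two of
which meet. Such lines are either concurrent or coplanar. So after
replacing $(\qbar, \phi)$ by $(\qbar U^{-1}, U \phi U^T)$ for a suitable
$U \in \GL_5(k)$, the non-zero entries of $\phi$ all lie in the first row
and column, or all lie in the top left $3 \times 3$ block. In both cases
some column has exactly one or two non-zero entries. This column gives a
relation
\[ \alpha \, \qbar_r + \beta \, \qbar_s = 0 \]
where $r \not= s$ and $\alpha, \beta$ are linear forms with
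$\alpha \not= 0$. Since $\qbar_s$ is an irreducible quadric it must divide
$\qbar_r$. This is impossible, as they are linearly independent.
\end{ProofOf}

\section{The singular locus}
\label{sec:sing}

Proposition~\ref{prop:sing} is essentially \cite[Theorem 3.1(i)]{F2},
which is proved there by computing the invariants of models containing a
line or a conic. We show instead that, up to equivalence, only one model
satisfies its hypotheses. This model defines a pentagon of lines.

\begin{Lemma}
\label{lem:pentagon}
Let $\Pi$ be the model whose only non-zero entries above the diagonal are
\[ \Pi_{12} = x_5, \quad \Pi_{23} = x_4, \quad \Pi_{34} = -x_2, \quad
   \Pi_{45} = x_1, \quad \Pi_{15} = x_3. \]
Then $c_4(\Pi) = 1$.
\end{Lemma}

\begin{Proof}
Let $W$ be the model~(\ref{eqn:W}) attached to $Y^2 + XY = X^3$, so that
$w = x_5$ and $c_4(W) = 1$. The transformation
\[ [\Diag(1, t^3, t^4, t^8, t^{10}),
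    \Diag(t^{-18}, t^{-12}, t^{-10}, t^{-7}, t^{-3})] \]
has determinant $1$ and takes $W$ to $\Pi + t(W - \Pi)$. So the polynomial
$c_4(\Pi + t(W - \Pi))$ is identically $1$, and we may put $t = 0$.
\end{Proof}

\begin{ProofOf}{Proposition~\ref{prop:sing}}
We choose co-ordinates so that the five co-ordinate points belong to
$\Sing \CC_\phi$. The Pfaffians then contain no squares, so
\[ \Pf(\phi) = \sum_{i<j} x_i x_j \, b_{ij} \]
for some row vectors $b_{ij} = b_{ji} \in \kbar^{\,5}$. These vectors span
$\kbar^{\,5}$, because the Pfaffians are linearly independent. At the
$i$th co-ordinate point the row space of $J_\phi$ is
$V_i = \langle b_{ij} : j \not= i \rangle$, and so $\dim V_i \le 2$.

Choose five of the $b_{ij}$ forming a basis, and regard the chosen pairs
$\{i,j\}$ as the edges of a graph on $\{1, \ldots, 5\}$. There are five
edges, and at most two at each vertex, so the graph is a $5$-cycle. In
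particular $V_i$ is spanned by the basis vectors belonging to the two
edges at $i$. If $i$ and $j$ are not adjacent then they have no edge in
common, and so $b_{ij} \in V_i \cap V_j = 0$.

We renumber the variables in their order around the cycle, and read
subscripts mod $5$. By~(\ref{eqn:basis}) we may suppose that $\Pf(\phi)$
is a non-zero multiple of $(q_1, \ldots, q_5)$, where
$q_r = x_{r-2} x_{r+2}$. Then
\[ q_1 \phi_{1s} + \ldots + q_5 \phi_{5s} = 0 \qquad \text{for all } s. \]
If $i \in \{r-2, r, r+2\}$ then $q_r$ is the only one of
$q_1, \ldots, q_5$ dividing the monomial $x_i q_r$, and so $x_i$ cannot
occur in $\phi_{rs}$. Since $\phi$ is alternating it follows that
\[ \phi_{rs} \in \langle x_{r-1}, x_{r+1} \rangle \cap
   \langle x_{s-1}, x_{s+1} \rangle. \]
In other words $\phi_{i,i+1} = 0$ and $\phi_{i-1,i+1} = \la_i x_i$ for some
constants $\la_i$. These are non-zero, since every variable occurs in
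$\Pf(\phi)$. The pairs $\{i-1, i+1\}$ again form a $5$-cycle. So by
permuting the rows and columns, and permuting and rescaling the
variables, we can transform $\phi$ into $\Pi$. By
Lemma~\ref{lem:pentagon} and Theorem~\ref{thm:inv}(i) we conclude that
$c_4(\phi) \not= 0$.
\end{ProofOf}

\end{document}
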